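\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\seg}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The three space problem for the Szlenk index]{The three space problem for the Szlenk index:\\ all possible triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $(Sz(X/Y),Sz(Y),Sz(X))$, where $X$ is an Asplund space and $Y$ is a closed subspace, and we realize each of them with $X$ reflexive. In particular, for an arbitrary non-zero ordinal $\xi$, the condition $Sz(\cdot)\le\omega^\xi$ is a three space property exactly when $\xi$ is additively indecomposable. We solve the same problem for spaces of continuous functions on countable compacta. If $X$ is required to have an unconditional basis, the answer changes: for non-zero countable $\xi$, the three space property then holds exactly when $\xi$ is additively indecomposable or the successor of such an ordinal.
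\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index assigns to each Asplund space an ordinal of the form $\omega^\xi$. It governs asymptotically smooth renormings, obstructs universality, and classifies the spaces $C(L)$ with $L$ countably infinite and compact (see the survey \cite{Lsurvey}).

Let $Y$ be a closed subspace of a Banach space $X$. Neither $Sz(Y)$ nor $Sz(X/Y)$ exceeds $Sz(X)$, and the three space problem asks how much larger $Sz(X)$ can be. The condition $Sz(\cdot)\le\omega^\xi$ is a \emph{three space property} if it always passes from $Y$ and $X/Y$ to $X$. The \emph{gamma numbers} are $0$ and the additively indecomposable ordinals $\omega^\zeta$. Every other ordinal is a sum of two smaller ones. The following is known.

\begin{theorem}\label{known}
\begin{enumerate}[(i)]
\item \cite{La,BL,CAlt} If $\xi$ is a gamma number, then $Sz(\cdot)\le\omega^\xi$ is a three space property.
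\item \cite{C3} For every other countable ordinal $\xi$, it is not.
\end{enumerate}
\end{theorem}

Part $(i)$ is due to Lancien and to Brooker and Lancien for countable $\xi$, and to Causey in general. Part $(ii)$, the closest predecessor of this paper, is due to Causey. Adapting a construction of Lindenstrauss \cite{Li}, he found for all $\alpha,\beta<\omega_1$ a pair with $Sz(X/Y)=\omega^{\alpha+1}$, $Sz(Y)=\omega^{\beta+1}$ and $Sz(X)>\omega^{\alpha+\beta}$. His quotients are Schreier spaces, so the examples are not reflexive and are confined to countable ordinals. Three space problems for finer properties within the class $Sz(\cdot)\le\omega$ were later settled in \cite{CFL}.

Our main result lists all possible values of the three indices. Call an ordinal $\xi$ \emph{attainable} if it has cofinality at most $\omega$ and is not of the form $\omega^\eta$ with $\eta$ a (non-zero) limit ordinal. By \cite{CAlt}, these are the $\xi$ for which $\omega^\xi$ is the Szlenk index of a Banach space. If $a=\omega^{\zeta_1}+\dots+\omega^{\zeta_n}$ with $\zeta_1\ge\dots\ge\zeta_n$, put
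$$a^-=\omega^{\zeta_1}+\dots+\omega^{\zeta_{n-1}},$$
and put $0^-=0$. Thus $(\alpha+1)^-=\alpha$ and $(\omega^\zeta)^-=0$.

\begin{theorem}\label{main}
For arbitrary ordinals $a,b,c$, the following are equivalent.
\begin{enumerate}[(i)]
\item There are a Banach space $X$ and a closed subspace $Y$ such that
$$Sz(X/Y)=\omega^a,\qquad Sz(Y)=\omega^b,\qquad Sz(X)=\omega^c.$$
\item There is such a pair in which $X$ is reflexive, and also separable if $c<\omega_1$.
\item The ordinals $a,b,c$ are attainable and
$$\max\{a,b\}\le c\le\max\{a,\,a^-+b\}.$$
\end{enumerate}
\end{theorem}

For example, if $a=\omega+1$ and $b=\omega$, then $c$ can be any ordinal in $[\omega+1,\omega2]$, whereas $a=\omega$ and $b=\omega+1$ force $c=\omega+1$.

The necessity of $(iii)$ follows from known estimates, so the content of the theorem is the construction. The examples of \cite{C3}, supplemented by direct sums, yield $(i)$ when $c$ is a countable successor. What is new is the treatment of limit exponents and of uncountable exponents, and the reflexivity of the examples.

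\begin{corollary}\label{cor}
For an arbitrary ordinal $\xi$, the condition $Sz(\cdot)\le\omega^\xi$ is a three space property if and only if $\xi$ is a gamma number. The same holds within the class of reflexive spaces.
\end{corollary}

The construction also locates counterexamples among classical spaces. Write $C_\gamma=C([0,\omega^{\omega^\gamma}])$.

\begin{theorem}\label{ck}
Let $\alpha,\beta,\gamma<\omega_1$. Then $C_\gamma$ has a closed subspace $Y$ with $Y\approx C_\beta$ and $C_\gamma/Y\approx C_\alpha$ if and only if $\max\{\alpha,\beta\}\le\gamma\le\alpha+\beta$.
\end{theorem}

For instance, there is an exact sequence
$$0\to C([0,\omega^\omega])\to C([0,\omega^{\omega^2}])\to C([0,\omega^\omega])\to0.$$

These examples are built from conditional bases. Our last theorem shows that this cannot always be avoided, already for $\xi=2$. Unconditional bases are allowed to be uncountable.

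\begin{theorem}\label{unc}
Let $\xi$ be an ordinal of cofinality at most $\omega$, for instance a countable ordinal. The following are equivalent.
\begin{enumerate}[(i)]
\item If $X$ has an unconditional basis and $Y$ is any closed subspace with $Sz(Y),Sz(X/Y)\le\omega^\xi$, then $Sz(X)\le\omega^\xi$.
\item $\xi$ is a gamma number or the successor of a gamma number.
\end{enumerate}
\end{theorem}

For spaces with an unconditional basis we do not determine all triples, nor do we treat uncountable cofinality.

\section{Szlenk index and tree spaces}

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. Given a weak$^*$-compact $K\subset X^*$ and $\ee>0$, the set $s_\ee(K)$ is what remains of $K$ after deleting all relatively weak$^*$-open subsets of diameter at most $\ee$. Iterating, with intersections at limit stages, gives the sets $s_\ee^\zeta(K)$. The least $\zeta$ for which this set is empty is $Sz(K,\ee)$, with value $\infty$ if there is none, and $Sz(K)=\sup_\ee Sz(K,\ee)$. For $K=B_{X^*}$ we write $Sz(X,\ee)$ and $Sz(X)$. We use the following results from the literature.

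\begin{proposition}\label{facts}
\begin{enumerate}[(i)]
\item (See \cite[Section 1]{Br}.) The Szlenk index is an isomorphic invariant, it does not increase on passing to subspaces or quotients, and $Sz(X\oplus W)=\max\{Sz(X),Sz(W)\}$. We have $Sz(X)<\infty$ exactly when $X$ is Asplund. In that case $Sz(X)$ is a power of $\omega$ and each $Sz(X,\ee)$ is a successor. Hence, for $\xi>0$, $Sz(X)\le\omega^\xi$ if and only if $Sz(X,\ee)<\omega^\xi$ for all $\ee>0$.
\item \cite[Theorem 1.5]{CAlt} If $Sz(X)=\omega^\xi$, then $\xi$ is attainable.
\item (\cite{BL} for countable indices, \cite[Theorem 5.4]{CAlt} in general.) There is a constant $d\ge1$ such that for every $X$, every closed subspace $Y$ and every $\ee>0$,
$$Sz(X,\ee)\le Sz(X/Y,\ee/d)\,Sz(Y,\ee/d).$$
\item \cite{Chull} If $K\subset X^*$ is weak$^*$-compact and $Sz(K)\le\omega^\xi$, then the weak$^*$-closed absolutely convex hull of $K$ has Szlenk index at most $\omega^\xi$.
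\item \cite{Br} If $Sz(X_k)\le\omega^\xi$ for all $k\in\nn$, then $Sz\bigl((\bigoplus_kX_k)_{\ell_2}\bigr)\le\omega^{\xi+1}$.
\item \cite{BP,Sa} If $L$ is a countably infinite compact Hausdorff space, then $C(L)\approx C_\gamma$ for some $\gamma<\omega_1$. Moreover, $Sz(C_\gamma)=\omega^{\gamma+1}$ for all $\gamma<\omega_1$.
\end{enumerate}
\end{proposition}

By a \emph{tree} we mean a partially ordered set $(T,\preceq)$ with no infinite chain, in which the predecessors of each node form a chain. There may be many minimal nodes. A \emph{segment} is a set $[s,t]=\{u:s\preceq u\preceq t\}$ with $s\preceq t$, and we write $(s,t]=[s,t]\setminus\{s\}$. Two segments are \emph{incomparable} if their least nodes are incomparable; equivalently, no node of one is comparable with a node of the other. A segment $S'$ \emph{extends} $S$ if $S\subset S'$ and $\min S=\min S'$.

A \emph{weight} is a function $w:T\to\{0\}\cup\{2^{-n}:n\ge0\}$. The weight of a segment is $w(S)=\min_{t\in S}w(t)$. For $p\in\{2,\infty\}$, let $E_p(T,w)$ be the completion of $c_{00}(\{t:w(t)>0\})$ under the norm
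$$\|x\|=\sup\Bigl\{\Bigl\|\Bigl(w(S_j)\sum_{t\in S_j}x(t)\Bigr)_{j=1}^n\Bigr\|_{\ell_p}:S_1,\dots,S_n\text{ pairwise incomparable segments}\Bigr\}.$$
Let $U(T,w)$ be the completion under $x\mapsto\bigl\||x|\bigr\|_{E_2(T,w)}$. The unit vectors satisfy $\|e_t\|=w(t)$ in all three spaces, and they form a $1$-unconditional basis of $U(T,w)$.

For $w=1$, the spaces $E_2(T,w)$ and $U(T,w)$ are $\ell_2$ Baire sums, a well known variation on the James tree space (see \cite{Bo,AD}). The weights will serve to reach limit exponents, a role played by Tsirelson-type constructions in \cite{CAlt,CL}.

\begin{proposition}\label{basic}
\begin{enumerate}[(i)]
\item $E_2(T,w)$ and $U(T,w)$ are reflexive.
\item If $T$ is countable and $w$ takes values in $\{0,1\}$, then $E_\infty(T,w)\oplus\mathbb K\approx C(L)$ for a countable compact space $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ In either space, let $W_t$ be the closed span of the $e_s$ with $s\succeq t$. Intersecting a segment with $\{s:s\succeq t\}$ does not decrease its weight. It follows that, as $t$ runs through an antichain, the spaces $W_t$ span their $\ell_2$-sum. In particular, the $\ell_2$-sum of the $W_s$, over the immediate successors $s$ of $t$, has codimension at most one in $W_t$. If $W_t$ were not reflexive, one of these $W_s$ would not be, and repeating this would give an infinite chain. So each $W_t$ is reflexive. The whole space is the $\ell_2$-sum of the $W_t$ with $t$ minimal.

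$(ii)$ Delete the nodes of weight $0$, and retain the relation $s\preceq t$ only when $w([s,t])=1$. This leaves the space unchanged, so we may assume $w=1$. Let $L\subset\{0,1\}^T$ consist of the indicators of the downward closed chains, including the empty one. Then $L$ is compact and countable. For $x\in c_{00}(T)$ and $f\in L$, put $\tilde x(f)=\sum_tx(t)f(t)$. Every segment is a difference of two downward closed chains, so $\frac12\|x\|\le\|\tilde x\|_{C(L)}\le\|x\|$. The product of two coordinate functions on $L$ is zero or a coordinate function. By the Stone--Weierstrass theorem, the functions $\tilde x$ are therefore dense in $\{h\in C(L):h(0)=0\}$.
\end{proof}

All of our upper estimates for these spaces come from the next lemma.

\begin{lemma}\label{upper}
Let $w$ be a weight on a tree $T$, and let $\xi>0$. Suppose that for every $N\in\nn$ there are $\lambda<\omega^\xi$ and a function $r$ from the segments of positive weight into $[0,\lambda)$ with the following property: whenever $S'$ properly extends $S$ and $w(S')=w(S)>0$,
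$$r(S')\le r(S),\quad\text{with equality only if}\quad w(S'\setminus S)\ge Nw(S).$$
Then $E_2(T,w)$, $E_\infty(T,w)$ and $U(T,w)$ have Szlenk index at most $\omega^\xi$.
\end{lemma}

\begin{proof}
Let $X$ be one of the three spaces. Call $f:T\to\mathbb K$ \emph{elementary} if its support is the union of a family $\seg(f)$ of pairwise incomparable segments of positive weight, on each of which $f$ is constant. For $U(T,w)$ we require only that $|f|$ be constant on each segment. For $E_\infty(T,w)$ we require in addition that there be at most one segment. The family $\seg(f)$ is determined by $f$. Put
$$m_f(S)=\frac{|f(\min S)|^2}{w(S)^2},\qquad m(f)=\sum_{S\in\seg(f)}m_f(S).$$
By the Cauchy--Schwarz inequality, an elementary $f$ with $m(f)<\infty$ acts on $X$ as a functional of norm at most $m(f)^{1/2}$. The set $K$ of elementary $f$ with $m(f)\le1$ is $1$-norming.

Since $T$ has no infinite chain, a function $f$ belongs to $K$ exactly when the following hold.
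\begin{itemize}
\item If $s\preceq t$ and $f(s)f(t)\ne0$, then $f$ is constant on $[s,t]$ (for $U$, $|f|$ is).
\item Two nodes of the support lying above a common node of the support are comparable (for $E_\infty$, any two nodes of the support are).
\item $f$ vanishes where $w$ does, and $\sum_{t\in D}|f(t)|^2/w(t)^2\le1$ for each finite antichain $D\subset\{w>0\}$.
\end{itemize}
These conditions are closed under pointwise limits, so $K$ is weak$^*$-compact. By Proposition \ref{facts}$(iv)$, it suffices to prove $Sz(K)\le\omega^\xi$.

Fix $N$ and the corresponding $\lambda$ and $r$. Choose $\beta<\xi$ and $l\in\nn$ with $\lambda\le\omega^\beta l$. Write $r(S)=\omega^\beta i(S)+r_0(S)$ with $0\le i(S)<l$ and $r_0(S)<\omega^\beta$, and put $\kappa(S)=2l-i(S)\in[l+1,2l]$. For $f\in K$ and finite $J\subset\seg(f)$, define
\begin{align*}
M(f,J)&=\sum_{S\in\seg(f)}\bigl(\kappa(S)+1_J(S)\bigr)m_f(S)\in[0,2l+1],\\
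n(f,J)&=\bigl\lfloor N^2\bigl(2l+1-M(f,J)\bigr)\bigr\rfloor,\\
\Phi(f,J)&=\omega^\beta n(f,J)+\bigoplus_{S\in J}r_0(S).
\end{align*}
Here $\bigoplus$ is the natural (Hessenberg) sum. It is strictly increasing in each summand, and its value here is less than $\omega^\beta$. Let $\Phi(f)=\min_J\Phi(f,J)$, and call $J$ \emph{optimal} for $f$ if it attains the minimum. Enlarging an optimal $J$ cannot lower $n(f,J)$. Hence
\begin{equation}\label{tail}
\sum_{S\in\seg(f)\setminus J}m_f(S)\le N^{-2}\quad\text{whenever $J$ is optimal for $f$.}
\end{equation}

We claim that each $f\in K$ has a weak$^*$-neighborhood $V$ such that
\begin{equation}\label{claim}
g\in V\cap K\ \text{ and }\ \Phi(g)\ge\Phi(f)\quad\Longrightarrow\quad\|g-f\|\le4/N.
\end{equation}
Let $J$ be optimal for $f$, and let $F=\bigcup J$, a finite set. Choose $\eta>0$ with
$$N^2\bigl(2l+1-M(f,J)+\eta\bigr)<n(f,J)+1.$$
We can choose a finite $I$ with $J\subset I\subset\seg(f)$, and then $V$, so that every $g\in V\cap K$ satisfies:
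\begin{enumerate}[(a)]
\item $\sum_{S\in I}(\kappa(S)+1_J(S))\,|g(\min S)|^2/w(S)^2>M(f,J)-\eta$;
\item for $S\in I$, $g$ has no zero on $S$, and $|g(u)|<|g(\min S)|$ for all $u\prec\min S$;
\item $\|(g-f)1_F\|\le1/N$.
\end{enumerate}
For (b), note that $f(u)=0$ when $u\prec\min S$.

Fix such a $g$. By (b), each $S\in I$ is extended by a segment $S'\in\seg(g)$, and $S\mapsto S'$ is injective. Put
$$J_0=\{S\in J:w(S')=w(S),\ i(S')=i(S)\},\qquad J'=\{S':S\in J_0\}.$$
For every $S\in I$ we have
$$\frac{\kappa(S')+1_{J'}(S')}{w(S')^2}\ge\frac{\kappa(S)+1_J(S)}{w(S)^2}.$$
Indeed, if $w(S')<w(S)$, this follows from $4(l+1)\ge2l+1$. If the weights agree, then $i(S')\le i(S)$. When this inequality is strict we have $\kappa(S')\ge\kappa(S)+1$, and otherwise the two sides above are equal.

Now (a) gives $M(g,J')>M(f,J)-\eta$, so $n(g,J')\le n(f,J)$. Also $r_0(S')\le r_0(S)$ for $S\in J_0$. Therefore $\Phi(g,J')\le\Phi(f)$.

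Suppose that $\Phi(g)\ge\Phi(f)$. Then $J'$ is optimal for $g$, and $r(S')=r(S)$ for all $S\in J_0$. The function $g1_{T\setminus F}$ is elementary, and its segments are the non-empty sets $R\setminus F$ with $R\in\seg(g)$. If $R=S'\in J'$, then $R\setminus F=S'\setminus S$ is empty or has weight at least $Nw(R)$. So these $R$ contribute at most $N^{-2}$ to $m(g1_{T\setminus F})$. By \eqref{tail}, the remaining $R$ also contribute at most $N^{-2}$, and $m(f1_{T\setminus F})\le N^{-2}$. Together with (c), this gives $\|g-f\|\le(2+\sqrt2)/N$ and proves \eqref{claim}.

It follows by induction on $\zeta$ that $s^\zeta_{8/N}(K)\subset\{f:\Phi(f)\ge\zeta\}$. For the successor step, if $f\in s^\zeta_{8/N}(K)$ and $\Phi(f)=\zeta$, then \eqref{claim} shows that $V\cap s^\zeta_{8/N}(K)$ has diameter at most $8/N$. Consequently
$$Sz(K,8/N)\le\omega^\beta\bigl(N^2(2l+1)+1\bigr)<\omega^\xi$$
for every $N$.
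\end{proof}

\section{The examples}

Our subspaces are spanned by unit vectors. Factoring out the vector $e_t$ has the effect of cutting every segment that passes through $t$, as the next lemma makes precise.

\begin{lemma}\label{cut}
Let $p\in\{2,\infty\}$, let $A$ be a subset of a tree $T$, and let $w$ be a strictly positive weight which equals $1$ off $A$. Let $Y$ be the closed span of $\{e_t:t\in A\}$ in $X=E_p(T,w)$. Then
$$Y=E_p(A,w|_A)\qquad\text{and}\qquad X/Y\approx E_p(T,1_{T\setminus A}),$$
where $A$ carries the induced order.
\end{lemma}

\begin{proof}
The non-empty intersections with $A$ of pairwise incomparable segments of $T$ are pairwise incomparable segments of $A$ with the same weights. Every incomparable family in $A$ arises in this way. This proves the first assertion.

Put $Z=E_p(T,1_{T\setminus A})$. The map $x\mapsto x1_{T\setminus A}$ is a contraction from $X$ to $Z$ which vanishes on $Y$. The image of $c_{00}(T\setminus A)$ is dense in both $X/Y$ and $Z$. So it suffices to find, for each $x\in c_{00}(T\setminus A)$, some $y\in c_{00}(A)$ with $\|x-y\|_X\le6\|x\|_Z$.

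Let $\nu(t)=\|x1_{\{u:u\succeq t\}}\|_Z$. This norm can be computed using only segments above $t$. Hence $\nu$ is finitely supported and non-increasing along chains, and
\begin{equation}\label{anti}
\|(\nu(t_j))_j\|_{\ell_p}\le\|x\|_Z\quad\text{for every finite antichain }(t_j)_j.
\end{equation}
Also, $|\sum_{u\in S}x(u)|\le\nu(\min S)$ for each segment $S$ disjoint from $A$.

For $t\in A$, let $G_t$ be the set of $u\prec t$ with $[u,t]\cap A=\{t\}$. If $G_t$ is non-empty, it is a segment, and we denote its least node by $\hat t$. Call $t$ \emph{heavy} if $G_t\ne\varnothing$ and $\nu(t)>\nu(\hat t)/2$. Only finitely many nodes are heavy. Put $y(t)=\sum_{u\in G_t}x(u)$ for heavy $t$, and $y(t)=0$ otherwise. Then $|y(t)|\le2\nu(t)$ for all $t$.

Let $S$ be any segment and let $s=\min S$. We claim that
$$\Bigl|\sum_{u\in S}(x-y)(u)\Bigr|\le6\nu(s).$$
This is clear if $S$ misses $A$. Otherwise, let $t_1\prec\dots\prec t_k$ be the nodes of $S\cap A$. The parts of $S$ strictly below $t_1$ and strictly above $t_k$ contribute at most $\nu(s)$ each, and $t_1$ contributes at most $2\nu(s)$. The rest of $S$ is the union of the sets $G_{t_i}\cup\{t_i\}$ with $2\le i\le k$. Such a set contributes $0$ if $t_i$ is heavy or $G_{t_i}$ is empty. Otherwise it contributes at most
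$$\nu(\hat t_i)\le2\bigl(\nu(\hat t_i)-\nu(t_i)\bigr)\le2\bigl(\nu(t_{i-1})-\nu(t_i)\bigr).$$
These bounds add up to at most $2\nu(s)$, which proves the claim. By \eqref{anti}, $\|x-y\|_X\le6\|x\|_Z$.
\end{proof}

We now specify the trees. For an ordinal $\lambda$, let $T_\lambda$ be the set of non-empty finite sequences
$$t=\bigl((\zeta_1,k_1),\dots,(\zeta_n,k_n)\bigr),\qquad\lambda>\zeta_1>\dots>\zeta_n,\quad k_i\in\nn,$$
ordered by extension. Put $\rho(t)=\zeta_n$.

\begin{rem}\label{lower}
Let $X$ be $E_p(T_\lambda,w)$ or $U(T_\lambda,w)$. If $\mu\le\lambda$ and $w\ge\theta>0$ on $T_\mu$, then $Sz(X,\theta/2)>\mu$.

To see this, put $f_t=\theta1_{\{s:s\preceq t\}}\in B_{X^*}$ for $t\in T_\mu$, and put $f_\varnothing=0$ and $\rho(\varnothing)=\mu$. For $\zeta<\rho(t)$, the functionals $f_{t\smallfrown(\zeta,k)}$ converge weak$^*$ to $f_t$ as $k\to\infty$, and they are at distance at least $\theta$ from $f_t$. By induction on $\rho(t)$, we get $f_t\in s_{\theta/2}^{\rho(t)}(B_{X^*})$. Now take $t=\varnothing$.
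\end{rem}

For ordinals $\gamma\le\gamma'$, let $\gamma'-\gamma$ be the unique $\delta$ with $\gamma+\delta=\gamma'$. Define $\rho_\gamma(t)$ by $\rho(t)=\omega^\gamma\rho_\gamma(t)+\zeta$ with $\zeta<\omega^\gamma$. Then
$$\rho_\gamma(t)=\omega^{\gamma'-\gamma}\rho_{\gamma'}(t)+\rho_{\gamma,\gamma'}(t)\quad\text{for a unique }\rho_{\gamma,\gamma'}(t)<\omega^{\gamma'-\gamma}.$$
Each $\rho_\gamma$ is non-increasing along chains. Let $A_\gamma$ be the set of non-minimal nodes at which $\rho_\gamma$ is strictly smaller than at the immediate predecessor. These sets decrease as $\gamma$ increases, $A_0$ consists of all non-minimal nodes, and $A_\gamma$ misses $T_{\omega^\gamma}$. For $s\prec t$, we have $\rho_\gamma(s)=\rho_\gamma(t)$ exactly when $(s,t]$ misses $A_\gamma$. Therefore, if $s\prec t$ and $(s,t]$ misses $A_{\gamma'}$, then
\begin{equation}\label{digits}
\rho_{\gamma,\gamma'}(t)\le\rho_{\gamma,\gamma'}(s),\quad\text{with equality only if $(s,t]$ misses $A_\gamma$.}
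\end{equation}

Call a non-decreasing sequence of ordinals $(\beta_n)_{n\ge0}$ \emph{$\xi$-slow} if
$$\sup_{n\ge0}(\beta_n-\beta_{n-k})<\xi\quad\text{for every }k\in\nn,$$
where terms with negative index are read as $0$.

\begin{lemma}\label{slow}
\begin{enumerate}[(i)]
\item If $\xi$ is not a gamma number, every non-decreasing sequence in $[0,\xi)$ is $\xi$-slow.
\item If $b$ is attainable, $0<b'\le b$, and $b'$ has cofinality at most $\omega$, then there is a $b$-slow sequence with $\sup_n(\beta_n+1)=b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Write $\xi=\sigma+\tau$ with $\sigma,\tau<\xi$, and fix $k$. Each difference $\beta_n-\beta_{n-k}$ is at most $\beta_n<\xi$. If all terms are below $\sigma$, so are all differences. Otherwise $\beta_{n-k}\ge\sigma$ for large $n$, so all but finitely many differences are below $\tau$.

$(ii)$ If $b'<b$, if $b=1$, or if $b$ is not a gamma number, any non-decreasing sequence with $\sup_n(\beta_n+1)=b'$ will do. In the remaining case, attainability gives $b'=b=\omega^{\zeta+1}$ for some $\zeta$, and we take $\beta_n=\omega^\zeta n$.
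\end{proof}

Fix $p\in\{2,\infty\}$, an ordinal $\alpha$, and a non-decreasing sequence $(\beta_n)_{n\ge0}$. Put
$$\gamma_n=\alpha+\beta_n,\qquad c=\sup_n(\gamma_n+1),\qquad T=\bigcup_nT_{\omega^{\gamma_n}}.$$
For $t\in T$, let $w(t)=2^{-n}$, where $n$ is least with $t\notin A_{\gamma_n}$. Thus $w(t)\ge2^{-n}$ if and only if $t\notin A_{\gamma_n}$, and $w=1$ off $A_\alpha$. Our example is
$$X=E_p(T,w),\qquad Y=\overline{\operatorname{span}}\{e_t:t\in A_\alpha\}.$$
It is separable when $c$ is countable, and reflexive when $p=2$.

\begin{proposition}\label{example}
If $(\beta_n)$ is $b$-slow and $(\gamma_n)$ is $c$-slow, then
$$Sz(X)=\omega^c,\qquad Sz(Y)\le\omega^b,\qquad Sz(X/Y)\le\omega^{\alpha+1}.$$
\end{proposition}

\begin{proof}
Since $w\ge2^{-n}$ on $T_{\omega^{\gamma_n}}$, Remark \ref{lower} gives $Sz(X)>\omega^{\gamma_n}$ for all $n$. By Proposition \ref{facts}$(i)$, $Sz(X)\ge\omega^c$. We obtain the three upper bounds from Lemma \ref{upper}. Given $N$, fix $k\in\nn$ with $2^k\ge N$.

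For $X$, put $\gamma_j=0$ when $j<0$, and let
$$r(S)=\rho_{\gamma_{n-k},\gamma_n}(\max S)\quad\text{if }w(S)=2^{-n}.$$
The values of $r$ lie below $\omega^\delta$, where $\delta=\sup_n(\gamma_n-\gamma_{n-k})<c$. Suppose $S'$ properly extends $S$ and both have weight $2^{-n}$. Then $S'\setminus S=(\max S,\max S']$ misses $A_{\gamma_n}$. By \eqref{digits}, $r(S')\le r(S)$, with equality only if $S'\setminus S$ misses $A_{\gamma_{n-k}}$. This is impossible for $n<k$, and for $n\ge k$ it means that $w(S'\setminus S)\ge2^kw(S)$. Hence $Sz(X)\le\omega^c$.

By Lemma \ref{cut}, $Y=E_p(A_\alpha,w|_{A_\alpha})$. On segments of $A_\alpha$, define $r$ by the same formula, but now with $\gamma_j=\alpha$ for $j<0$. Then $\gamma_n-\gamma_{n-k}=\beta_n-\beta_{n-k}$ for all $n$, so the values of $r$ lie below $\omega^\delta$ for some $\delta<b$. Suppose $S'$ properly extends $S$ in $A_\alpha$ and both have weight $2^{-n}$. The interval $(\max S,\max S']$ of $T$ consists of $S'\setminus S$ and of nodes outside $A_\alpha$. So it misses $A_{\gamma_n}$ and meets $A_\alpha$. By \eqref{digits}, $r(S')\le r(S)$, and equality again forces $n\ge k$ and $w(S'\setminus S)\ge2^kw(S)$. Hence $Sz(Y)\le\omega^b$.

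Finally, $X/Y\approx E_p(T,1_{T\setminus A_\alpha})$ by Lemma \ref{cut}. For segments missing $A_\alpha$, the function $r(S)=\rho_{0,\alpha}(\max S)<\omega^\alpha$ strictly decreases under proper extension, by \eqref{digits}. Hence $Sz(X/Y)\le\omega^{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(ii)\Rightarrow(i)$ is trivial.

$(i)\Rightarrow(iii)$. By Proposition \ref{facts}, $a,b,c$ are attainable and $c\ge\max\{a,b\}$. If $a=0$ or $b=0$, one factor in Proposition \ref{facts}$(iii)$ equals $1$, so $c=\max\{a,b\}$. Let $a,b>0$ and $\ee>0$. There are $\alpha<a$, $\beta<b$ and $m,n\in\nn$ such that
$$Sz(X,\ee)\le\omega^\alpha m\cdot\omega^\beta n<\omega^{\alpha+\beta+1}\le\omega^{\alpha+b}.$$
Write $a=a^-+\omega^\zeta$, and choose $\delta<\omega^\zeta$ with $\alpha\le a^-+\delta$. If $b<\omega^\zeta$, then $\delta+b<\omega^\zeta$, so $\alpha+b<a$. Otherwise $\delta+b=b$, so $\alpha+b\le a^-+b$. Thus $c\le\max\{a,a^-+b\}$.

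$(iii)\Rightarrow(ii)$. For each attainable $\xi$ there is a reflexive space $R_\xi$ with $Sz(R_\xi)=\omega^\xi$, separable if $\xi<\omega_1$. (The countable case is in \cite{CL}.) Indeed, let $R_0=\mathbb K$. For $\xi>0$, apply Proposition \ref{example} with $p=2$, $\alpha=0$, and the sequence given by Lemma \ref{slow}$(ii)$ for $b'=b=\xi$.

If $c=\max\{a,b\}$, take the subspace $R_b$ of $R_b\oplus R_a$. Otherwise $a,b<c\le a^-+b$, and in particular $a>0$. Put $\alpha=a^-<a$ and write $c=\alpha+b'$, where $0<b'\le b$. The ordinal $b'$ has the same cofinality as $c$, so there is a $b$-slow sequence $(\beta_n)$ with $\sup_n(\beta_n+1)=b'$. Then $\gamma_n=\alpha+\beta_n$ satisfies $\sup_n(\gamma_n+1)=c$. Since $\alpha,b'<c$, the ordinal $c$ is not a gamma number, and $(\gamma_n)$ is $c$-slow by Lemma \ref{slow}$(i)$.

Let $X$ and $Y$ be given by Proposition \ref{example} with $p=2$, and set
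$$X'=X\oplus R_b\oplus R_a,\qquad Y'=Y\oplus R_b\oplus\{0\}.$$
Then $Sz(X')=\omega^c$ and $Sz(Y')=\omega^b$. Since $\alpha+1\le a$, also $Sz(X'/Y')=\omega^a$. The space $X'$ is reflexive, and it is separable if $c<\omega_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Gamma numbers are covered by Theorem \ref{known}$(i)$. If $\xi=\alpha+\beta$ with $\alpha,\beta<\xi$, apply Theorem \ref{main} to $(a,b,c)=(\alpha+1,\beta+1,\xi+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ck}]
Necessity follows from Theorem \ref{main} and Proposition \ref{facts}$(vi)$. For sufficiency, write $\gamma=\alpha+\beta'$ with $\beta'\le\beta$. Apply Proposition \ref{example} with $p=\infty$ and the constant sequence $\beta_n=\beta'$, so that $w=1$. Put $X'=X\oplus C_\beta\oplus C_\alpha$ and $Y'=Y\oplus C_\beta\oplus\{0\}$. The spaces $X'$, $Y'$, $X'/Y'$ have Szlenk indices $\omega^{\gamma+1}$, $\omega^{\beta+1}$, $\omega^{\alpha+1}$. By Lemma \ref{cut}, Proposition \ref{basic}$(ii)$, and the isomorphisms $C_\delta\approx C_\delta\oplus\mathbb K$, each is isomorphic to some $C(L)$ with $L$ countably infinite. Proposition \ref{facts}$(vi)$ identifies them as $C_\gamma$, $C_\beta$, $C_\alpha$.
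\end{proof}

\section{Spaces with an unconditional basis}

The positive half of Theorem \ref{unc} refines the argument of \cite{BL}. As there, we split a derivation in $X^*$ into stretches along which the restrictions to $Y$ hardly move. Unconditionality allows us to keep finitely many of these stretches and discard everything between them.

\begin{proposition}\label{positive}
Let $\lambda=\omega^{\omega^\zeta}$. If $X$ has an unconditional basis and $Sz(Y),Sz(X/Y)\le\lambda\omega$, then $Sz(X)\le\lambda\omega$.
\end{proposition}

\begin{proof}
We may assume that the basis $(e_i)_{i\in\Gamma}$ is normalized and $1$-unconditional. By Proposition \ref{facts}$(iii)$, $X$ is Asplund. So $X$ does not contain $\ell_1$, and the basis is shrinking. We regard functionals as functions on $\Gamma$. Let $B=B_{X^*}$, and let $q:X^*\to Y^*$ be the restriction map.

Fix $0<\ee<1$ and put $L=\{x^*\in B:\|qx^*\|\le\ee/8\}$. By the Hahn--Banach theorem, $L\subset H+\frac\ee8B$, where $H=2B_{Y^\perp}$. As in \cite{BL}, induction on $\eta$ gives
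$$s_\ee^\eta(L)\subset s_{\ee/4}^\eta(H)+\tfrac\ee8B.$$
Indeed, a point of $s_\ee^{\eta+1}(L)$ is the weak$^*$-limit of a net in $s_\ee^\eta(L)$ at distance greater than $\ee/2$ from it. Decompose the terms of this net and pass to a subnet along which both components converge. The components in $s_{\ee/4}^\eta(H)$ then stay at distance greater than $\ee/4$ from their limit. Limit stages follow by compactness.

Thus $Sz(L,\ee)\le Sz(X/Y,\ee/8)\le\lambda N$ for some $N\in\nn$. Put $\delta=\ee/(8N)$, and choose $n\in\nn$ such that $Sz(Y,\delta)\le\mu:=\lambda n$. The form of $\lambda$ ensures that $\gamma\mu=\mu$ whenever $0<\gamma<\lambda$. We will prove that $Sz(X,4\ee)\le\mu N$, which suffices.

For $x^*\in B$, let $\pi(x^*)<\mu$ be the largest $\eta$ with $qx^*\in s_\delta^\eta(B_{Y^*})$. For $u^*\in L$, let $\sigma(u^*)<\lambda N$ be the largest $\eta$ with $u^*\in s_\ee^\eta(L)$. On $B$, the weak$^*$-topology is the topology of coordinatewise convergence. So the definition of the derivation provides finite sets $F(x^*),G(u^*)\subset\Gamma$ with the following properties.
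\begin{enumerate}[(a)]
\item If $v^*$ vanishes on $F(x^*)$ and $x^*+v^*\in B$, then $\pi(x^*+v^*)\le\pi(x^*)$, with equality only if $\|qv^*\|\le\delta$.
\item If $v^*$ vanishes on $G(u^*)$ and $u^*+v^*\in L$, then $\sigma(u^*+v^*)\le\sigma(u^*)$, with equality only if $\|v^*\|\le\ee$.
\end{enumerate}

Say that $y^*$ \emph{dominates} a finitely supported $x^*$ if $|x^*(e_i)|<|y^*(e_i)|$ for all $i$ in the support of $x^*$. Let $D_\eta$ be the set of finitely supported functionals dominated by some member of $s_{4\ee}^\eta(B)$. These are decreasing subsets of $B$, and $0\in D_\eta$ exactly when $s_{4\ee}^\eta(B)\ne\varnothing$. They have the following extension property.
\begin{enumerate}
\item[(c)] If $x^*\in D_{\eta+1}$ and $F\subset\Gamma$ is finite, there is a finitely supported $v^*$, vanishing on $F$ and on the support of $x^*$, such that $\|v^*\|>\ee$ and $x^*+v^*\in D_\eta$.
\end{enumerate}
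To prove (c), let $y^*\in s_{4\ee}^{\eta+1}(B)$ dominate $x^*$. Enlarge $F$ so that it contains the support of $x^*$ and $\|y^*1_{\Gamma\setminus F}\|<\ee/2$. There is $z^*\in s_{4\ee}^\eta(B)$ which dominates $x^*$ and satisfies $\|z^*-y^*\|>2\ee$ and $\|(z^*-y^*)1_F\|<\ee/2$. Then $\|z^*1_{\Gamma\setminus F}\|>\ee$. Take $v^*=\theta z^*1_{F'}$, with $F'\subset\Gamma\setminus F$ a sufficiently large finite set and $\theta<1$ sufficiently close to $1$.

By a \emph{part} of $x^*$ we mean a functional $x^*1_\Delta$ with $\Delta\subset\Gamma$. We prove the following by induction on $k=0,\dots,N$.
\begin{enumerate}
\item[$(*_k)$] If $x^*\in D_{\mu k}$ and $u^*$ is a part of $x^*$ with $\|qu^*\|\le(N-k)\delta$, then $\sigma(u^*)\ge\lambda k$.
\end{enumerate}
Such a $u^*$ lies in $L$, by unconditionality and the choice of $\delta$. The case $k=0$ is trivial.

Assume $(*_k)$ for some $k<N$, and suppose that $x^*,u^*$ violate $(*_{k+1})$. Choose $0<\gamma<\lambda$ with $\sigma(u^*)<\lambda k+\gamma$. Starting with $x_0^*=x^*$, we will construct
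$$x_j^*=x^*+v_1^*+\dots+v_j^*\in D_{\mu k}.$$
Given $x_0^*,\dots,x_j^*$, let $l\le j$ be least with $\pi(x_l^*)=\pi(x_j^*)$, and put
$$u_j^*=u^*+x_j^*-x_l^*.$$
The next term $v_{j+1}^*$ will have norm greater than $\ee$. It will vanish on the support of $x_j^*$ and on $F(x_i^*)\cup G(u_i^*)$ for all $i\le j$.

We first record what holds for any such choices. By (a), $\pi(x_j^*)$ is non-increasing in $j$, and $\|q(x_j^*-x_l^*)\|\le\delta$. So $u_j^*$ is a part of $x_j^*$ with $\|qu_j^*\|\le(N-k)\delta$. In particular $u_j^*\in L$, and $G(u_j^*)$ is defined. By $(*_k)$, and by (b) applied at $u_0^*=u^*$, we have $\sigma(u_j^*)=\lambda k+h_j$ for some $h_j<\gamma$. Put
$$\psi_j=\gamma\,\pi(x_j^*)+h_j.$$
Then $\psi_{j+1}<\psi_j$. This is clear if $\pi(x_{j+1}^*)<\pi(x_j^*)$. Otherwise $u_{j+1}^*=u_j^*+v_{j+1}^*$, and (b) gives $h_{j+1}<h_j$.

Now we make the choices. Since $\psi_0<\gamma\mu=\mu$ and $x^*\in D_{\mu(k+1)}$, we have $x_0^*\in D_{\mu k+\psi_0+1}$. If $x_j^*\in D_{\mu k+\psi_j+1}$, then (c) supplies $v_{j+1}^*$ with the required properties and with
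$$x_{j+1}^*\in D_{\mu k+\psi_j}\subset D_{\mu k+\psi_{j+1}+1}.$$
So the construction never stops, and $(\psi_j)$ is an infinite strictly decreasing sequence of ordinals. This contradiction proves $(*_{k+1})$.

If $0$ belonged to $D_{\mu N}$, then $(*_N)$ would give $\sigma(0)\ge\lambda N$, which is false. Hence $s_{4\ee}^{\mu N}(B)=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unc}]
The implication $(ii)\Rightarrow(i)$ follows from Theorem \ref{known}$(i)$ and Proposition \ref{positive}.

Suppose $(ii)$ fails. Let $\alpha$ be the largest power of $\omega$ not exceeding $\xi$, and write $\xi=\alpha+\beta$. Then $2\le\beta<\xi$. By the assumption on the cofinality of $\xi$, we can choose ordinals $0<\lambda_k<\omega^\xi$, $k\ge1$, with supremum $\omega^\xi$. Let $T$ be the union of disjoint, mutually incomparable copies $T^k$ of the trees $T_{\lambda_k}$, and let $A$ be the union of their subsets $A_\alpha$. Define three weights on $T$ by
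$$u=2^{-k}\text{ on }T^k,\qquad v=1_{T\setminus A},\qquad w=\max\{u,v\}.$$
Let $X_k=U(T^k,u)\oplus_2U(T^k,v)$. Let $Y_k\subset X_k$ be the graph of the bounded operator $x\mapsto x1_{T^k\setminus A}$ from the first summand to the second. Put
$$X=\Bigl(\bigoplus_kX_k\Bigr)_{\ell_2},\qquad Y=\Bigl(\bigoplus_kY_k\Bigr)_{\ell_2}.$$
The space $X$ is reflexive and has an unconditional basis, which is countable if $\xi$ is.

The summand $U(T^k,u)$ is $1$-complemented in $X$ and isometric to $U(T^k,1)$. By Remark \ref{lower}, $Sz(X,1/2)>\lambda_k$ for all $k$. Proposition \ref{facts}$(i)$ gives $Sz(X)>\omega^\xi$.

Since $Y_k$ is a graph, $X_k/Y_k\approx U(T^k,v)$. This space has Szlenk index at most $\omega^{\alpha+1}$, by \eqref{digits} and Lemma \ref{upper} with $r(S)=\rho_{0,\alpha}(\max S)$. As $X/Y=(\bigoplus_kX_k/Y_k)_{\ell_2}$, Proposition \ref{facts}$(v)$ gives $Sz(X/Y)\le\omega^{\alpha+2}\le\omega^\xi$.

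It remains to estimate $Sz(Y)$. Every segment satisfies $w(S)=\max\{u(S),v(S)\}$. So for $x\in c_{00}(T)$,
$$\|x\|_{U(T,w)}\le\|(x,x1_{T\setminus A})\|_X\le\sqrt2\,\|x\|_{U(T,w)},$$
and hence $Y\approx U(T,w)$. Given $N\in\nn$, define for a segment $S\subset T^k$
$$r(S)=\begin{cases}
\rho(\max S)&\text{if }2^k<N,\\
\rho_{0,\alpha}(\max S)&\text{if }2^k\ge N\text{ and }S\cap A=\varnothing,\\
\rho_\alpha(\max S)&\text{if }2^k\ge N\text{ and }S\cap A\ne\varnothing.
\end{cases}$$
In the three cases the values lie below $\lambda_k$, $\omega^\alpha$ and $\omega^\beta$, respectively. The first case involves only finitely many $k$, so $r$ is bounded by an ordinal less than $\omega^\xi$.

If $S'$ properly extends $S$ and has the same weight, then both fall under the same case. In the first two cases, $r(S')<r(S)$. In the third, $r(S')\le r(S)$, and equality means that $S'\setminus S$ misses $A$, so that $w(S'\setminus S)=1\ge N2^{-k}=Nw(S)$. Lemma \ref{upper} gives $Sz(Y)\le\omega^\xi$, and so $(i)$ fails.
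\end{proof}

\end{document}
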